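\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Af}{\mathbb A}
\newcommand{\Bf}{\mathbb B}
\newcommand{\qsym}{\operatorname{QSym}}
\newcommand{\qscoinv}[1]{\operatorname{QSCoinv}_{#1}}
\newcommand{\fl}[1]{\mathrm{Fl}_{#1}}
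\newcommand{\qfl}[1]{\mathrm{QFl}_{#1}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\hw}{\mathbf e}

\title{A smooth affine model for the quasisymmetric coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ring of quasisymmetric coinvariants has so far been realized geometrically by singular, reducible complexes of toric varieties. We show that it is the integral cohomology ring and the Chow ring of a smooth irreducible affine variety. This variety is a torus quotient of the complement of a hypersurface, defined by a ``noncrossing determinant''. It is paved by Catalan many affine spaces and is homotopy equivalent to the quasisymmetric flag variety. No smooth affine variety with the same equivariant cohomology has smaller dimension.
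\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\qsym_n^+\subset\ZZ[x_1,\ldots,x_n]$ be the ideal generated by the quasisymmetric polynomials without constant term. The quotient $\qscoinv{n}$ is the ring of quasisymmetric coinvariants. It is a free abelian group whose rank is the Catalan number $C_n$; this is due to Aval--Bergeron--Bergeron \cite{ABB} over $\QQ$, and to Nadeau--Spink--Tewari \cite{NSTa} over $\ZZ$.

For $n\ge3$ the graded ranks of $\qscoinv{n}$ are not symmetric, so no smooth projective variety has this cohomology ring. The known geometric models keep projectivity and give up smoothness. Nadeau--Spink--Tewari \cite{NST} proved that $\qscoinv{n}$ is the image of $H^\bullet(\fl{n})$ in the cohomology of a union $\mathrm{HHMP}_n$ of $(n-1)!$ toric subvarieties of the flag variety. They also constructed cycles $X(F)$ Kronecker dual to the forest polynomials $\mathfrak P_F$. Bergeron--Gagnon--Nadeau--Spink--Tewari \cite{BGNST2} then realized $\qscoinv{n}$ as the whole cohomology ring of the quasisymmetric flag variety $\qfl{n}$, a union of $C_{n-1}$ toric varieties. This construction has since been extended to all Coxeter elements in all Lie types \cite{BGST}. These spaces are reducible and do not satisfy Poincar\'e duality, so one may ask for the opposite compromise.

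\begin{question}\label{q:main}
Is $\qscoinv{n}$ the cohomology ring, and the intersection ring, of a smooth variety?
\end{question}

\subsection{A smooth model}
We answer Question~\ref{q:main} affirmatively, for every $n$ and with integer coefficients. The symmetric coinvariants are the cohomology ring of the affine variety $GL_n/T$, obtained from the space of matrices by removing $\{\det=0\}$ and dividing by a torus. We define a polynomial $\Delta_n$ in $n^2$ variables, which we call a \textbf{noncrossing determinant}, and form a variety $M_n$ from it in the same way. Our first main theorem (Theorem~\ref{main:ring}) computes the cohomology and Chow rings of $M_n$. The second (Theorem~\ref{main:homotopy}) shows that $M_n$ has the homotopy type of $\qfl{n}$, and the third (Theorem~\ref{main:optimal}) that its dimension is optimal in the equivariant setting.

Noncrossing matchings record the ways in which a closed walk in a tree retraces its steps. Our method is to study walks in a graph attached to an indefinite Kac--Moody group, in which the neighbors of each vertex form a projective space and the torus-fixed vertices form a tree. We choose the projective spaces so large that the relevant functions on the space of walks depend on only $n^2$ of its coordinates. One of these functions is $\Delta_n$.

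\subsection{Related work}
The full ring $\qsym$ is the cohomology of a James space \cite{BR,PS} and the Chow ring of a smooth Artin stack \cite{Oes}. The problem of representing a given homotopy type by a smooth affine variety was studied for motivic spheres in \cite{ADF}.

Several ideas below are borrowed. Closed walks in the tree of affine $SL_2$ underlie the description of two-row Springer fibers by noncrossing matchings \cite{CK,Kho}. The function $\delta$ of Section~\ref{sec:graph} is a codistance in the sense of Ronan--Tits \cite{RT}, and stratifying walks by it follows Deodhar \cite{Deo}. That quasisymmetric polynomials have deformations vanishing on noncrossing partitions was discovered in \cite{BG,BGNST1}. The hypersurface $\{\Delta_2=1\}$ is one of the affine $3$-spheres studied in \cite{DF}.

\subsection*{Outline of Paper}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:nc} collects facts on noncrossing partitions. In Section~\ref{sec:graph} we introduce the graph, and in Section~\ref{sec:walks} we put coordinates on its walks and construct $\Delta_n$. In Section~\ref{sec:paving} we pave $M_n$ and compute its cohomology. Section~\ref{sec:qfl} compares $M_n$ with $\qfl{n}$. Section~\ref{sec:apps} treats the dimension bound and the forest polynomials.

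\section{Results}\label{sec:results}

We work over $\CC$, and cohomology has integer coefficients unless stated otherwise. Let $\TT=T_x\times T$ be the product of two tori of rank $n$, with standard characters $x_1,\ldots,x_n$ and $t_1,\ldots,t_n$, written additively. A function $f$ on a $\TT$-variety has \emph{weight} $\chi$ if $f(hz)=\chi(h)f(z)$. We also write $\chi$ for the first Chern class of the line bundle whose sections are the functions of weight $\chi$.

In the classical case $\TT$ acts on matrices with weights $x_i-t_j$. The quotient $\{\det\ne0\}/T_x$ is an affine bundle over $\fl{n}$. It is a smooth affine variety of dimension $n(n-1)$, paved by $n!$ affine spaces, whose cohomology and Chow rings are the symmetric coinvariants.

\subsection{The noncrossing determinant}
For $0\le k\le 2n$ put
\[
\omega_k\coloneqq(x_1+\cdots+x_{\lceil k/2\rceil})-(t_1+\cdots+t_{\lfloor k/2\rfloor}).
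\]
Then $\omega_0=0$, and $\omega_1,\ldots,\omega_{2n}$ is a basis of the character lattice. For $1\le i<j\le 2n$ with $j-i$ odd, let $a_{ij}$ be a variable of weight
\begin{equation}\label{eq:weight}
(\omega_j-\omega_{i-1})-2(\omega_{j-1}-\omega_i).
\end{equation}
Double indices $ij$ always range over these $n^2$ pairs. Let $\Af_k$ be the affine space with coordinates $a_{ij}$ for $j\le k$.

\begin{defn}\label{defn:system}
A \emph{noncrossing system} consists of polynomials $\theta_{ij}\in\CC[\Af_{j-1}]$ and $\TT$-homogeneous polynomials $p_j\in\CC[\Af_j]$ such that $p_0=p_1=1$ and, for $2\le j\le 2n$,
\begin{gather}
p_j=\sum_i a_{ij}\theta_{ij},\qquad \theta_{j-1,j}=p_{j-2},\label{eq:rec}\\
\theta_{ij}\,p_{j-3}^2\equiv\theta_{i,j-2}\,p_{j-1}^2\pmod{p_{j-2}}\qquad\text{for }i<j-1.\label{eq:cong}
\end{gather}
We call $\Delta_n\coloneqq p_{2n}$ a \emph{noncrossing determinant}.
\end{defn}

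It is not evident that the congruences \eqref{eq:cong} can be solved. We prove this in Proposition~\ref{prop:system}, and our theorems hold for every solution.

\begin{eg}\label{eg:small}
We have $p_2=a_{12}$ and $p_3=a_{23}$, and we may take
\begin{align*}
p_4&=a_{12}a_{34}+a_{14}a_{23}^2,\qquad p_5=a_{23}a_{45}+a_{25}a_{34}^2,\\
p_6&=a_{56}p_4+a_{16}p_5^2+a_{36}\left(a_{12}a_{45}^2-2a_{14}a_{23}a_{25}a_{34}a_{45}-a_{14}a_{25}^2a_{34}^3\right).
\end{align*}
If the factor $2$ in \eqref{eq:weight} and the exponents $2$ in \eqref{eq:cong} were replaced by $1$, the weights would be those of matrix entries, and $p_4$ would be a $2\times2$ determinant up to the sign of one entry.
\end{eg}

\subsection{The variety $M_n$}
Let $\NC_n\subset S_n$ be the set of noncrossing partitions, each block being read as a decreasing cycle. For $\pi\in\NC_n$ let $\ev_\pi:\ZZ[x,t]\to\ZZ[t]$ be the substitution $x_i\mapsto t_{\pi(i)}$, and set
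\[
R_n\coloneqq\ZZ[x,t]\Big/\bigcap_{\pi\in\NC_n}\ker\ev_\pi .
\]

\begin{maintheorem}\label{main:ring}
The torus $T_x$ acts freely on $\{\Delta_n\ne0\}\subset\Af_{2n}$, so that
\[
M_n\coloneqq\{\Delta_n\ne0\}/T_x
\]
is a smooth irreducible affine $T$-variety of dimension $n(n-1)$. It has a $T$-stable paving by affine spaces indexed by $\NC_n$. The classes $x_i$ induce isomorphisms
\[
\qscoinv{n}\cong A^\bullet(M_n)\cong H^\bullet(M_n)\qquad\text{and}\qquad R_n\cong H_T^\bullet(M_n).
\]
\end{maintheorem}

The only property of $\qscoinv{n}$ used in the proof is that it is free of rank $C_n$. The agreement with the singular model goes beyond cohomology.

\begin{maintheorem}\label{main:homotopy}
There is a homotopy equivalence $\Phi:\qfl{n}\to M_n$ with $\Phi^*x_i=x_i$ for all $i$.
\end{maintheorem}

\subsection{Applications}
The variety $M_n$ is as small as it can be.

\begin{maintheorem}\label{main:optimal}
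Let $X$ be a smooth affine $T$-variety such that $H_T^\bullet(X;\QQ)\cong R_n\otimes\QQ$ as graded $\QQ[t]$-algebras. Then $\dim X\ge n(n-1)$.
\end{maintheorem}

The Kronecker duality of \cite{NST,BGNST2} becomes a statement about intersection numbers.

\begin{cor}\label{cor:forest}
For every indexed forest $F$ supported on $\{1,\ldots,n\}$, the forest polynomial $\mathfrak P_F$ is the fundamental class of an irreducible closed subvariety $Z_F\subset M_n$. Hence $\Phi_*[X(G)]\cdot[Z_F]=\delta_{F,G}$.
\end{cor}

We note two limitations. The $Z_F$ are not canonical, and the classes of the cell closures form a different basis (Example~\ref{eg:cells}). Also, if the torus action is dropped from Theorem~\ref{main:optimal}, we know only the lower bound $2(n-1)$ given by the Andreotti--Frankel theorem.

\section{Noncrossing partitions and Dyck paths}\label{sec:nc}

Let $c\in\NC_n$ be the long cycle $i\mapsto i-1$, and order $\NC_n$ by refinement. A cover relation is multiplication by a transposition. Pairing $2i-1$ with $2\pi(i)$ for all $i$ is the usual bijection from $\NC_n$ to noncrossing perfect matchings of $\{1,\ldots,2n\}$. Taking an up step at the smaller element of each pair and a down step at the larger gives a Dyck path $(\delta_0,\ldots,\delta_{2n})$. We identify these three objects.

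For $0\le k\le l\le2n$, write $k\sim_\pi l$ if the steps $k+1,\ldots,l$ are matched among themselves. Equivalently $\delta_k=\delta_l=\min(\delta_k,\ldots,\delta_l)$, and equivalently
\begin{equation}\label{eq:IJ}
\pi(I_{kl})=J_{kl},\quad\text{where }I_{kl}\coloneqq\{\lceil k/2\rceil+1,\ldots,\lceil l/2\rceil\},\ J_{kl}\coloneqq\{\lfloor k/2\rfloor+1,\ldots,\lfloor l/2\rfloor\}.
\end{equation}
This defines an equivalence relation on $\{0,\ldots,2n\}$. The subtorus
\[
\TT_\pi\coloneqq\{x_i=t_{\pi(i)}\text{ for all }i\}=\{\omega_k=\omega_l\text{ whenever }k\sim_\pi l\}
\]
satisfies $\TT=T_x\times\TT_\pi$.

\begin{lem}\label{lem:tree}
Let $\pi\le\pi'$. On odd indices $\sim_\pi$ refines $\sim_{\pi'}$, and on even indices $\sim_{\pi'}$ refines $\sim_\pi$. If in the path with vertices $0,\ldots,2n$ we identify even vertices by $\sim_\pi$, identify odd vertices by $\sim_{\pi'}$, and merge parallel edges, then we obtain a tree.
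\end{lem}
\begin{proof}
Draw the matching in a disk, placing the index $k$ on the boundary between the points $k$ and $k+1$. The classes of $\sim_\pi$ are the $n+1$ regions, and for $\pi=\pi'$ the graph is the dual tree. The chord $\{2i-1,2\pi(i)\}$ has $2i-1$ and $2\pi(i)-1$ on one side, and $2i-2$ and $2\pi(i)$ on the other. Give the label $i$ to both $2i-1$ and $2i-2$, reading labels modulo $n$. The odd classes are then the cycles of $\pi$, and the even classes are the cycles of $c^{-1}\pi$.

A cover $\sigma\lessdot\sigma(p\,q)$ merges the classes of $2p-1$ and $2q-1$. Since the number of classes is constant, it splits a cycle of $c^{-1}\sigma$, which must contain $p$ and $q$. This proves the refinement statements. For a cover in a saturated chain from $\pi$ to $\pi'$ it also gives $2p-2\sim_\pi2q-2$. Thus the graph arises from the dual tree of $\pi$ by repeatedly identifying two neighbors of a common vertex, and this operation takes trees to trees.
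\end{proof}

The next lemma is in substance contained in \cite{BG,BGNST1}. We include a short proof.

\begin{lem}\label{lem:lift}
If $f\in\ZZ[x_1,\ldots,x_n]$ is quasisymmetric without constant term, then there is $\tilde f\in\bigcap_\pi\ker\ev_\pi$ with $\tilde f|_{t=0}=f$.
\end{lem}
\begin{proof}
Lift $f$ to the Hopf algebra $\qsym$. Ring homomorphisms $\qsym\to\ZZ[x,t]$ form a group under convolution. Let $\zeta(y)$ be evaluation at $(y,0,0,\ldots)$. Then $\zeta(0)$ is the identity element, and $\zeta(x_1)\cdots\zeta(x_n)$ is evaluation at $(x_1,\ldots,x_n,0,\ldots)$. Let $\tilde f$ be the value on $f$ of
\[
\zeta(x_1)\zeta(t_1)^{-1}\cdots\zeta(x_n)\zeta(t_n)^{-1}.
\]
After applying $\ev_\pi$, the factors cancel in pairs along the noncrossing matching $\pi$.
\end{proof}

\section{A graph with projective spaces of neighbors}\label{sec:graph}

Fix $N\coloneqq n+3$. Take two Dynkin diagrams of type $A_{N-1}$, indexed by $\epsilon\in\ZZ/2$, and let $\alpha_\epsilon$ be the simple root at one end of diagram $\epsilon$. Join them by setting
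\[
\langle\alpha_0,\alpha_1^\vee\rangle=\langle\alpha_1,\alpha_0^\vee\rangle=-2 .
\]
Let $G$ be the corresponding simply connected minimal Kac--Moody group, with torus $H$, Borel subgroup $B$, negative unipotent subgroup $U^-$, and Weyl group $W$. Let $s_\epsilon$ and $\varpi_\epsilon$ be the reflection and the fundamental weight attached to $\alpha_\epsilon$. Let $L_\epsilon$ be the irreducible integrable module of highest weight $\varpi_\epsilon$. We write $\hw_\epsilon$ for a highest weight vector, $o_\epsilon=\CC\hw_\epsilon$ for its line, and $\ell:L_\epsilon\to\CC$ for the coefficient of $\hw_\epsilon$. The form $\ell$ is $U^-$-invariant. We use the following standard results.

\begin{fact}[\cite{Kum,PK}]\label{fact:KM}
The stabilizer of $o_\epsilon$ in $G$ is the standard maximal parabolic subgroup $P_\epsilon$ omitting $\alpha_\epsilon$. Its stabilizer in $W$ is the subgroup $W_\epsilon$ generated by the simple reflections other than $s_\epsilon$. We have the Birkhoff decomposition $G=\bigsqcup_{w\in W}U^-wB$.
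\end{fact}

Diagram $\epsilon$ generates a subgroup $G_\epsilon\cong SL_N$, which acts algebraically and locally finitely on $L_0$ and $L_1$ and fixes $\hw_{\epsilon+1}$. The span $E_\epsilon$ of $G_\epsilon\hw_\epsilon$ is its standard representation, and is stable under $P_{\epsilon+1}$.

\begin{defn}
The graph $\Gamma$ has as vertices the lines $go_\epsilon\subset L_\epsilon$, and as edges the pairs $\{go_0,go_1\}$, for $g\in G$. For $v=go_\epsilon$ put $V(v)\coloneqq gE_{\epsilon+1}$. The neighbors of $v$ are exactly the lines in the $N$-dimensional space $V(v)$.
\end{defn}

The spaces $V(v')$ attached to the neighbors $v'$ of one vertex are related as follows.

\begin{lem}\label{lem:transport}
There are vector spaces $D(v)$ of dimension $N-1$ and, for every neighbor $v'$ of $v$, isomorphisms
\[
V(v')/v\cong D(v)\otimes(v')^{\otimes2},
\]
all compatible with the action of $G$. If $v\in U^-s_\epsilon o_\epsilon$, then $\ell(v)=0$ and there is a linear form $\mu$ on $D(v)$ such that $\ell(d\otimes u^2)=\mu(d)\ell(u)^2$ for all $d\in D(v)$ and $0\neq u\in V(v)$.
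\end{lem}
\begin{proof}
Grade $L_\epsilon$ by the multiplicity of $\alpha_\epsilon$ in $\varpi_\epsilon$ minus the weight. The degree $0$ part is $o_\epsilon$. The degree $1$ part $L^1$ is the irreducible module of highest weight $\varpi_\epsilon-\alpha_\epsilon$ for the Levi factor of $P_\epsilon$, whose derived group is $SL_{N-1}\times G_{\epsilon+1}$. Reading this weight from the Cartan matrix gives
\[
L^1=D_\epsilon\otimes\Sym^2E_{\epsilon+1},\qquad D_\epsilon\coloneqq\Hom_{G_{\epsilon+1}}(\Sym^2E_{\epsilon+1},L^1),
\]
where $D_\epsilon$ is the standard representation of $SL_{N-1}$. The group $P_\epsilon$ acts on $(o_\epsilon\oplus L^1)/o_\epsilon$ and on $E_{\epsilon+1}$ through its Levi factor, and $E_\epsilon/o_\epsilon=D_\epsilon\otimes\hw_{\epsilon+1}^2$. Applying $G_{\epsilon+1}$ gives the isomorphisms for $v=o_\epsilon$. They are $P_\epsilon$-equivariant, so they translate to all vertices.

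If $g\in U^-s_\epsilon$, then up to scalars $\ell\circ g$ is $\ell$ on $L_{\epsilon+1}$, and is the coordinate of weight $\varpi_\epsilon-\alpha_\epsilon$ on $L_\epsilon$. The latter is the product of the highest weight coordinates of $D_\epsilon$ and $\Sym^2E_{\epsilon+1}$.
\end{proof}

By a \emph{walk} we mean a sequence $v_0=o_0,v_1,\ldots,v_k$ of successively adjacent vertices. All families of walks below are obtained by choosing each $v_j$ as an algebraic line subbundle of $V(v_{j-1})$. Zariski locally on the base we can therefore write $v_j=g_1\cdots g_jo_j$ with morphisms $g_i$ to $G_i$, where the subscripts of $o$ and $G$ are read modulo $2$. It follows that the $V(v_j)$ are algebraic subbundles of trivial bundles of finite rank, and that the isomorphisms of Lemma~\ref{lem:transport} are algebraic.

\subsection{The height of a vertex}
Since $s_0s_1$ has infinite order, the Coxeter presentation gives $W=W_0*_{W_0\cap W_1}W_1$. Hence the vertices $wo_\epsilon$ and edges $w\{o_0,o_1\}$, for $w\in W$, form a tree $\Gamma_0$ \cite[I.4.1]{Ser}. By Fact~\ref{fact:KM} every vertex $v$ lies in the $U^-$-orbit of a vertex of $\Gamma_0$. That vertex is unique, being the line of the highest weight component of $v$. We define the \emph{height} $\delta(v)$ to be its distance from $o_0$ in $\Gamma_0$.

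\begin{lem}\label{lem:height}\leavevmode
\begin{enumerate}
\item We have $\delta(v)=0$ if and only if $v\subset L_0$ and $\ell(v)\ne0$. In this case all neighbors of $v$ have height $1$.
\item If $\delta(v)=d>0$, there is a hyperplane in $V(v)$ such that the lines inside it have height $d+1$ and the other lines have height $d-1$.
\item In a family of walks, $\delta(v_k)$ is upper semicontinuous.
\item If $\ell(v)\ne0$, then $\ell$ is nonzero on $V(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\ell(v)\ne0$ exactly when $v\in U^-o_\epsilon$. This gives (4) and the first claim of (1).

For the rest of (1) and for (2), we may assume $v=wo_\epsilon$ with $w$ of minimal length in $wW_\epsilon$. Let $e_1=\hw_{\epsilon+1},e_2,\ldots,e_N$ be the weight basis of $E_{\epsilon+1}$, in decreasing order. The neighbors of $v$ in $\Gamma_0$ are the lines $\CC we_r$. By minimality $w(U^-\cap G_{\epsilon+1})w^{-1}\subset U^-$. So the line through $w\sum z_re_r$ lies in the $U^-$-orbit of $\CC we_r$, where $r$ is the least index with $z_r\ne0$. This proves (1).

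For (2) it remains to see that $\CC we_1=wo_{\epsilon+1}$ is the neighbor of $v$ closer to $o_0$. This is clear if $w=1$. Otherwise the prefixes of a reduced word for $w$ give a sequence of edges of $\Gamma_0$ from $\{o_0,o_1\}$ to $w\{o_0,o_1\}$, each meeting the next. By minimality only the last contains $v$, and the claim follows because $\Gamma_0$ is a tree.

Finally let $d\equiv k\pmod 2$. By (1) and (2), $\delta(v_k)\le d$ if and only if the walk can be continued by $d$ steps to a vertex on which $\ell\ne0$. The continuations form a tower of projective bundles, so this condition is open.
\end{proof}

\section{Coordinates on walks}\label{sec:walks}

Let $K=G_1\times SL_{N-1}$ be the derived group of the Levi factor of $P_0$. It fixes $\hw_0$ and the form $\ell$ on $L_0$. Put $\Xi_j\coloneqq E_1$ for odd $j$ and $\Xi_j\coloneqq D(o_0)$ for even $j$. These are the standard representations of the two factors of $K$. Let $\xi_j$ be a variable vector in $\Xi_j$, of weight $\omega_j-2\omega_{j-1}$, and set $\Bf_k\coloneqq\Xi_1\times\cdots\times\Xi_k$. We let $K$ act trivially on $\Af_k$. For $k\le2n$ there are at most $n<N-1$ vectors of each kind, so
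\begin{equation}\label{eq:dense}
K\text{ has a dense orbit on }\Bf_k .
\end{equation}
We call $\xi_j$ and the $a_{ij}$ the \emph{$j$th block} of variables.

We now construct $K\times\TT$-stable open sets $\Omega_j\subset\Af_j\times\Bf_j$ and nowhere zero $K$-equivariant maps $u_j:\Omega_j\to L_j$ of weight $\omega_j$, whose lines $v_j=\CC u_j$ form a walk. Start with $u_0=\hw_0$. At step $j$ we choose over $\Omega_{j-1}$ a bundle map $\beta_j:\Xi_j\to V(v_{j-1})$ and sections $b_{ij}$ of $V(v_{j-1})$, which together span every fiber. They are to be $K$-equivariant, of weights $2\omega_{j-1}$ and $\omega_{i-1}+2(\omega_{j-1}-\omega_i)$ respectively. We then put
\begin{equation}\label{eq:u}
u_j\coloneqq\beta_j(\xi_j)+\sum_ia_{ij}b_{ij},
\end{equation}
which has weight $\omega_j$ by \eqref{eq:weight}, and let $\Omega_j$ be the locus over $\Omega_{j-1}$ where $u_j\ne0$. There are at most $n$ sections $b_{ij}$, so $\beta_j$ has rank at least $N-n=3$ everywhere. By induction,
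\begin{equation}\label{eq:codim}
\text{the complement of }\Omega_j\text{ meets each }\{a\}\times\Bf_j\text{ in codimension at least }3 .
\end{equation}
In particular regular functions on $\Omega_j$ are polynomials, and $H^1(\Omega_j,\mathcal O)=0$.

It remains to choose $\beta_j$ and $b_{ij}$. Let $\beta_1$ be the identity. For $j\ge2$ let $b_{j-1,j}\coloneqq u_{j-2}$. The vanishing of $H^1$ shows that every section of $V(v_{j-1})/v_{j-2}$ lifts to $V(v_{j-1})$. The lifts can be taken equivariantly because $K\times\TT$ is reductive. Let $\beta_2$ be a lift of $\xi\mapsto\xi\otimes u_1^2$. For $j\ge3$, Lemma~\ref{lem:transport} gives an isomorphism
\[
\tau_j:V(v_{j-3})/v_{j-2}\to V(v_{j-1})/v_{j-2},\qquad d\otimes u_{j-3}^2\mapsto d\otimes u_{j-1}^2 .
\]
Let $\beta_j$ be a lift of $\tau_j\beta_{j-2}$, and for $i<j-1$ let $b_{ij}$ be a lift of $\tau_jb_{i,j-2}$. These have the required weights and span $V(v_{j-1})$, which completes the construction.

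Since \eqref{eq:u} is a surjective linear function of the $j$th block, every sequence $(u_1,\ldots,u_k)$ spanning a walk occurs. The set of points of $\Omega_k$ at which it occurs is an iterated affine bundle over a point.

Define polynomials $\tilde p_j\coloneqq\ell(u_j)$ and $\tilde\theta_{ij}\coloneqq\ell(b_{ij})$.

\begin{lem}\label{lem:irr}
For $j\ge1$ the polynomial $\tilde p_j$ is irreducible. For $i<j-1$ we have
\[
\tilde\theta_{ij}\,\tilde p_{j-3}^2\equiv\tilde\theta_{i,j-2}\,\tilde p_{j-1}^2\pmod{\tilde p_{j-2}} .
\]
\end{lem}
\begin{proof}
We have $\tilde p_0=1$, and $\tilde p_1$ is a coordinate. For $j\ge2$, the polynomial $\tilde p_j$ is a linear form in the $j$th block. At a common zero of its coefficients in $\Omega_{j-1}$, the form $\ell$ vanishes on $V(v_{j-1})$. There $\tilde p_{j-2}=0$, and $\tilde p_{j-1}=0$ by Lemma~\ref{lem:height}(4). By induction these two polynomials are coprime, since only $\tilde p_{j-1}$ involves the $(j-1)$st block. So the coefficients have no common factor, and $\tilde p_j$ is irreducible.

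Let $\epsilon$ be the parity of $j$. On the irreducible divisor $\{\tilde p_{j-2}=0\}\subset\Omega_{j-1}$, the condition $v_{j-2}\in U^-s_\epsilon o_\epsilon$ says that the coordinate of $u_{j-2}$ of weight $\varpi_\epsilon-\alpha_\epsilon$ is nonzero. This is an open condition. It holds for a walk which alternates between $o_0$ and $o_1$ and then steps to $v_{j-2}=s_\epsilon o_\epsilon$. Where it holds, write $b_{i,j-2}\equiv d\otimes u_{j-3}^2$ and $b_{ij}\equiv d\otimes u_{j-1}^2$ modulo $v_{j-2}$. By Lemma~\ref{lem:transport}, both sides of the congruence equal $\mu(d)\tilde p_{j-3}^2\tilde p_{j-1}^2$. They therefore agree on the whole divisor.
\end{proof}

Identify $\Af_k$ with the slice $\xi_1=\hw_1$, $\xi_2=\cdots=\xi_k=0$ of $\Af_k\times\Bf_k$.

\begin{prop}\label{prop:system}
The restrictions $p_j,\theta_{ij}$ of $\tilde p_j,\tilde\theta_{ij}$ to the slice form a noncrossing system. Every noncrossing system arises from some choice of the lifts $b_{ij}$. Moreover $\ell(u_{2n})=\Delta_n$.
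\end{prop}
\begin{proof}
Equations \eqref{eq:rec} and \eqref{eq:cong} follow from \eqref{eq:u} and Lemma~\ref{lem:irr}. For $h\in\TT$, the product of $h$ with $\operatorname{diag}(\omega_1(h)^{-1},\omega_1(h),1,\ldots,1)\in G_1$ preserves the slice and multiplies $\tilde p_j$ by a character. So $p_j$ is homogeneous. For even $j$ the polynomial $\tilde p_j$ is $K$-invariant, so $\tilde p_j=p_j$ by \eqref{eq:dense}. This gives the last claim.

Next we check that consecutive $p_j$ are coprime. All are nonzero by \eqref{eq:rec}. For $r\ge1$ the polynomial $p_{2r}$ is irreducible and involves $a_{2r-1,2r}$, so it does not divide $p_{2r-1}$. Nor does it divide $p_{2r+1}$, in which the coefficient of $a_{2r,2r+1}$ is $p_{2r-1}$.

Now let $(p',\theta')$ be any noncrossing system, and suppose that our construction agrees with it before step $j$. For $i<j-1$, coprimality and \eqref{eq:cong} give $\theta'_{ij}-\theta_{ij}=\phi\,p_{j-2}$ with $\phi\in\CC[\Af_{j-1}]$. Homogeneity of $p_j$ and $p'_j$ shows that $a_{ij}\phi$ has the same weight as $a_{j-1,j}$. Hence $b_{ij}+\phi\,u_{j-2}$ is another permitted lift, and it produces $\theta'_{ij}$.
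\end{proof}

\section{The affine paving and the cohomology ring}\label{sec:paving}

From now on we fix a noncrossing system and lifts producing it. By Lemma~\ref{lem:height}, the \emph{profile} $(\delta(v_0),\ldots,\delta(v_k))$ of a walk is a nonnegative lattice path starting at $0$ with steps $\pm1$. The key point is that the profile depends only on the coordinates $a_{ij}$.

\begin{prop}\label{prop:strata}
Let $\pi$ be such a path of length $k\le2n$, with $r$ down steps. The set $\Omega_\pi\subset\Omega_k$ of points with profile $\pi$ is the preimage of a $\TT$-stable locally closed subvariety $\Af_\pi\subset\Af_k$. For each down step $j$ there is a unit $y_j$ on $\Af_\pi$ of weight
\[
\chi_j\in\omega_j+\ZZ\omega_1+\cdots+\ZZ\omega_{j-1},
\]
and these units make $\Af_\pi$ an iterated affine bundle over $(\CC^*)^r$. The codimension of $\Af_\pi$ is the number of up steps starting at positive height.
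\end{prop}
\begin{proof}
Assume the statement for a path $\pi$ of length $j-1$, and let $\Af'$ be the preimage of $\Af_\pi$ in $\Af_j$. If $\pi$ ends at height $0$, the next step is up, and we take all of $\Af'$.

Suppose that $\pi$ ends at height $d>0$. We claim that the hyperplanes of Lemma~\ref{lem:height}(2) form a subbundle of $V(v_{j-1})$ over $\Omega_\pi$. By Lemma~\ref{lem:height}(3), the hyperplanes all of whose lines have height $d+1$ form a closed subset of the dual projective bundle. This subset maps bijectively to the smooth variety $\Omega_\pi$. It is therefore a section by Zariski's main theorem, which proves the claim.

By induction $\operatorname{Pic}(\Omega_\pi)=0$, so the subbundle is the kernel of a surjection $\lambda:V(v_{j-1})\to\mathcal O$. A unit on a product of irreducible varieties is a product of units on the factors (Rosenlicht). Applied to $(g,z)\mapsto(g\lambda)_z/\lambda_z$, this shows that $K\times\TT$ multiplies $\lambda$ by a character. That character is trivial on $K$, and it involves only $\omega_1,\ldots,\omega_{j-1}$.

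The function $y_j\coloneqq\lambda(u_j)$ is thus $K$-invariant and has a weight of the stated form. It extends to $\Af'\times\Bf_j$ by \eqref{eq:codim}, and it does not depend on $\xi_1,\ldots,\xi_j$ by \eqref{eq:dense}. Consequently $\lambda\beta_j=0$ and
\[
y_j=\sum_i\lambda(b_{ij})\,a_{ij},\qquad\lambda(b_{ij})\in\mathcal O(\Af_\pi).
\]
The coefficients have no common zero, because both $\lambda$ and $\Omega_\pi\to\Af_\pi$ are surjective. Step $j$ is up on $\{y_j=0\}\subset\Af'$, which has codimension one and is a vector bundle over $\Af_\pi$. It is down on $\{y_j\ne0\}$, which is an affine bundle over $\Af_\pi\times\CC^*$.
\end{proof}

By Lemma~\ref{lem:height}(1) and Proposition~\ref{prop:system}, the profile ends at height $0$ exactly where $\Delta_n\ne0$. That is,
\begin{equation}\label{eq:strata}
\{\Delta_n\ne0\}=\bigsqcup_{\pi\in\NC_n}\Af_\pi .
\end{equation}

\begin{lem}\label{lem:weights}
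For $\pi\in\NC_n$, the $n$ weights $\chi_j$ form a basis of the characters of $\TT/\TT_\pi$.
\end{lem}
\begin{proof}
By their triangular form, the $\chi_j$ are a basis of a saturated sublattice of rank $n$. It suffices to show that they vanish on $\TT_\pi$.

The torus $H_K=H\cap K$ has codimension $1$ in $H$. The $H$-weights of the $N$ neighbors of a vertex in $\Gamma_0$ span a space of dimension at least $N-1$. Their $H_K$-weights therefore span a space of dimension at least $N-2>n$. Build a walk in $\Gamma_0$ as follows. At an up step of $\pi$, move to a neighbor whose $H_K$-weight is outside the span of the weights of the earlier vertices. At a down step, move towards $o_0$. This walk has profile $\pi$, and $v_k=v_l$ whenever $k\sim_\pi l$. Define $H_K\to\TT$, $h\mapsto\bar h$, by letting $\omega_k(\bar h)$ be the scalar by which $h$ acts on $v_k$. Its image lies in $\TT_\pi$ and has dimension $n$, so it equals $\TT_\pi$.

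Let $z\in\Omega_\pi$ lie over this walk. The points $hz$ and $\bar hz$ give the same vectors $u_k$. The set of points giving these vectors is an iterated affine bundle over a point, so the unit $y_j$ is constant on it. Hence $y_j(z)=y_j(hz)=y_j(\bar hz)=\chi_j(\bar h)y_j(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ring}]
Since $\TT=T_x\times\TT_\pi$, Lemma~\ref{lem:weights} shows that the $\chi_j$ identify $T_x$ with $(\CC^*)^n$. So $T_x$ acts freely on $\Af_\pi$, and $M_\pi\coloneqq\Af_\pi/T_x$ is isomorphic to the locus where all $y_j$ equal $1$. This is an iterated affine bundle over a point, hence an affine space by the Quillen--Suslin theorem. By \eqref{eq:strata}, $T_x$ acts freely on the smooth affine variety $\{\Delta_n\ne0\}$. The quotient map is then a principal bundle, and $M_n$ is smooth, affine and irreducible of dimension $n^2-n$. By Lemma~\ref{lem:height}(3), the union of the $M_\pi$ over any upper set for the pointwise order on Dyck paths is closed. So the $M_\pi$ form an affine paving.

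It follows that $A^\bullet(M_n)\to H^\bullet(M_n)$ is an isomorphism of free abelian groups of rank $C_n$ \cite[Example 19.1.11]{Ful}. As $\{\Delta_n\ne0\}$ is open in a representation of $T_x$, excision in equivariant Chow groups \cite{EG} shows that $\ZZ[x]\to A^\bullet(M_n)$ is surjective.

The cohomology is concentrated in even degrees. Therefore $H_T^\bullet(M_n)$ is a free $\ZZ[t]$-module of rank $C_n$ which reduces to $H^\bullet(M_n)$ modulo $(t)$, and it is a quotient of $\ZZ[x,t]$. By Lemma~\ref{lem:weights} there is a unit of weight $x_i-t_{\pi(i)}$ on $\Af_\pi$. So restriction to $H_T^\bullet(M_\pi)=\ZZ[t]$ is $\ev_\pi$, and we obtain a surjection $H_T^\bullet(M_n)\to R_n$. The $\ev_\pi$ are distinct, so $R_n$ also has rank $C_n$ over $\ZZ[t]$, and the surjection is an isomorphism.

Lemma~\ref{lem:lift} now shows that $\qsym_n^+$ maps to zero in $H^\bullet(M_n)=R_n/(t)$. The resulting surjection $\qscoinv{n}\to H^\bullet(M_n)$ is between free abelian groups of rank $C_n$, so it is an isomorphism.
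\end{proof}

\begin{eg}\label{eg:cells}
Take $n=3$ and the system of Example~\ref{eg:small}. The open cell is $\{p_2p_4\ne0\}$. On the two cells of codimension one, exactly one of $p_2,p_4$ vanishes; their closures have classes $x_1$ and $x_1+x_2$. The two cells of codimension two are $\{a_{12}=a_{23}=0\}$ and $\{a_{12}=a_{14}=0,\ a_{23}\ne0\}$. Their closures have classes $x_1x_2$ and $x_1(x_1-x_2)$, whereas the forest polynomials of degree two are $x_1x_2$ and $x_1^2$.
\end{eg}

\section{Comparison with the quasisymmetric flag variety}\label{sec:qfl}

Write $Z=\qfl{n}\subset\fl{n}$, on which $T$ acts by diagonal matrices. We recall what we need about it.

\begin{fact}[\cite{BGNST2}]\label{fact:qfl}\leavevmode
\begin{enumerate}
\item $Z$ is projective and has an affine paving. Its fixed points are $\NC_n$, and the classes $x_i$ induce an isomorphism $\qscoinv{n}\cong H^\bullet(Z)$.
\item $Z$ is a union of $T$-orbit closures, each built from a point by $n-1$ split $\PP^1$-bundles. At each stage, for some $i$, the two invariant sections send a fixed point $\pi$ to $\Psi_i\pi$ and to $(\Psi_i\pi)(i\ i{+}1)$, where $\Psi_i$ inserts a fixed point at position $i$.
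\end{enumerate}
\end{fact}

By (2), the fixed points of a component are the subproducts of a factorization of $c$ into $n-1$ transpositions. They are the vertices of a cube whose faces correspond to the orbit closures. The transpositions are the edges of a tree on $\{1,\ldots,n\}$, and the cycles of a subproduct are the components of the corresponding subforest. Intersections and unions of edge sets therefore give meets and joins of partitions. So for every $z\in Z$, the set $\Sigma(z)$ of fixed points of $\overline{Tz}$ is a Boolean sublattice of $\NC_n$, whose cover relations are $T$-curves in $\overline{Tz}$.

Let $\widetilde Z\to Z$ be the principal $T_x$-bundle of choices of a basis vector in each line $\det\mathcal F_j$ of the flag $\mathcal F$. For a sequence $A$ of length $j$, the Pl\"ucker coordinate $\Pl_A$ is a function on $\widetilde Z$ of weight $x_1+\cdots+x_j$. Let $Z_\pi$ be the open set where $\Pl_{\pi(1),\ldots,\pi(j)}\ne0$ for all $j$. Then $z\in Z_\pi$ if and only if $\pi\in\Sigma(z)$ \cite{GS}. For $k\le l$ with $k\sim_\pi l$, equation \eqref{eq:IJ} shows that
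\[
\phi_{kl}\coloneqq\Pl_{A,J_{kl}}/\Pl_A,\qquad A=(\pi(1),\ldots,\pi(\lceil k/2\rceil)),
\]
is a unit over $Z_\pi$ of $T_x$-weight $\omega_l-\omega_k$. Here $J_{kl}$ is listed in increasing order after $A$. The ratio does not depend on the order of $A$, so $\phi_{kl}\phi_{lm}=\phi_{km}$ when $k\le l\le m$ lie in one class of $\sim_\pi$.

\begin{lem}\label{lem:phi}
The value of $\phi_{kl}$ over $z$ is the same for all $\pi\in\Sigma(z)$ with $k\sim_\pi l$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tree} these $\pi$ form an upper or a lower set of $\Sigma(z)$. So it suffices to compare two of them, $\pi$ and $\pi(p\,q)$, joined by a $T$-curve in $\overline{Tz}$. The ratio of the two versions of $\phi_{kl}$ is a $T$-invariant function on the intersection of the two charts. We may therefore evaluate it at a general point of the curve. Such a point is represented by a matrix $g$ obtained from $\pi$ by mixing columns $p$ and $q$. Both permutations send $I_{kl}$ to $J_{kl}$, so $p,q$ are both inside or both outside $I_{kl}$. Thus $g$ is the direct sum of its submatrix on $J_{kl}\times I_{kl}$ and the complementary submatrix. Both versions of $\phi_{kl}$ equal the determinant of the former.
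\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:homotopy}]
Triangulate $Z$ so finely that each closed simplex lies in some $Z_\pi$. For a simplex $\sigma$, the set $\Sigma(\sigma)\coloneqq\bigcap_{z\in\sigma}\Sigma(z)$ is then a nonempty sublattice of $\NC_n$. We construct continuous maps $u_0=\hw_0,u_1,\ldots,u_{2n}$ on $\widetilde Z$, of $T_x$-weights $\omega_k$, which span a walk and satisfy over each simplex $\sigma$
\begin{equation}\label{eq:adm}
u_l=\phi_{kl}u_k\quad\text{whenever }k\le l\text{ and }k\sim_\pi l\text{ for some }\pi\in\Sigma(\sigma).
\end{equation}
This condition is unambiguous by Lemma~\ref{lem:phi}. Since $\Sigma$ grows on passing to faces, a solution over the boundary of $\sigma$ satisfies the conditions imposed by $\sigma$ there.

We extend by induction on skeleta. Trivialize $\widetilde Z$ over $\sigma$, and let $\pi_-\le\pi_+$ be the least and greatest elements of $\Sigma(\sigma)$. By Lemma~\ref{lem:tree}, condition \eqref{eq:adm} concerns exactly the classes of $\sim_{\pi_-}$ on even indices and of $\sim_{\pi_+}$ on odd indices, and these classes are the vertices of a tree. A solution at a point is a choice of one nonzero vector for each vertex of this tree, equal to $\hw_0$ at the class of $0$, such that adjacent vertices receive vectors spanning adjacent lines of $\Gamma$. The space of such choices is an iterated bundle with fibers $\CC^N\setminus\{0\}$, so it is $(2N-2)$-connected. As $\dim\sigma\le2n-2$, every solution on $\partial\sigma$ extends over $\sigma$.

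Next we solve \eqref{eq:u} for one block of variables at a time. At each step the solutions form a $T_x$-equivariant affine bundle over $\widetilde Z$, which has a continuous equivariant section. This gives an equivariant map $\widetilde Z\to\Omega_{2n}$. Since $0\sim_\pi2n$ for all $\pi$, we have $v_{2n}=o_0$, and so $\Delta_n\ne0$ on the image. Projecting to $\Af_{2n}$ and dividing by $T_x$ yields $\Phi:Z\to M_n$. It pulls back the bundle $\{\Delta_n\ne0\}\to M_n$ to $\widetilde Z$, so $\Phi^*x_i=x_i$.

By Theorem~\ref{main:ring} and Fact~\ref{fact:qfl}(1), $\Phi^*$ is an isomorphism on integral cohomology. The smooth variety $M_n$ is simply connected, as it contains a dense open affine space. The affine paving of the projective variety $Z$ builds it up to homotopy by attaching even-dimensional cells, so $Z$ is simply connected as well. Whitehead's theorem completes the proof.
\end{proof}

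\section{Applications to dimension bounds and forest polynomials}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{main:optimal}]
We use the localization theorem \cite[Chapter III]{Hsi}: for a subtorus $S\subset T$, the map $H_T^\bullet(X;\QQ)\to H_T^\bullet(X^S;\QQ)$ becomes an isomorphism after inverting the characters that are nontrivial on $S$. Taking $S=T$, we see that $X^T$ has one component $X_\pi$ for each $\pi\in\NC_n$, and that restriction to a point of $X_\pi$ is $\ev_\pi$. Fix $z\in X_{\mathrm{id}}$.

Let $i<j$ and $S=\ker(t_i-t_j)$. The transposition $(i\,j)$ lies in $\NC_n$, and $\ev_{\mathrm{id}}\equiv\ev_{(i\,j)}$ modulo $t_i-t_j$. No idempotent of the localized ring can separate these two evaluations. Hence $X_{\mathrm{id}}$ and $X_{(i\,j)}$ lie in one component $C$ of $X^S$. This is a smooth irreducible affine variety, on which $T/S\cong\CC^*$ acts with disconnected fixed locus.

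Suppose that the weights of $\CC^*$ on the tangent space of $C$ at $z$ were all nonnegative, or all nonpositive. Taking leading terms at $z$, we see that the grading of $\mathcal O(C)$ would be one-sided. Then $C$ would retract onto its fixed locus, which is impossible because $C$ is connected. So the tangent space of $X$ at $z$ has both a positive and a negative multiple of $t_i-t_j$ among its weights. This holds for all $\binom n2$ pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
We use a standard residual intersection argument. Let $d=\deg\mathfrak P_F$. We may assume $d\ge1$, and we have $d\le n-1<\dim M_n$. Write $-\mathfrak P_F$ as a sum of products of classes $\pm x_i$. Every line bundle on the affine variety $M_n$ is very ample. Intersecting general sections therefore gives a reduced subscheme $Y$ of pure codimension $d$ with $[Y]=-\mathfrak P_F$.

Choose a finite-dimensional space of functions which generates the ideal of $Y$ and embeds $M_n\setminus Y$ in a projective space. Take $d$ general members. They generate the ideal of $Y$ at its generic points, and by Bertini's theorem they cut out a reduced irreducible subvariety of codimension $d$ in $M_n\setminus Y$. Let $Z_F$ be its closure. Then $[Y]+[Z_F]$ is the top Chern class of a trivial bundle, so $[Z_F]=\mathfrak P_F$. The intersection numbers follow from Theorem~\ref{main:homotopy} and the duality $\deg_{X(G)}\mathfrak P_F=\delta_{F,G}$ of \cite{NST,BGNST2}.
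\end{proof}

\end{document}
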